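\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CMV}{\ensuremath{\mathsf{CMV}}}
\newcommand{\CMVmix}{\ensuremath{\mathsf{CMV}^{+}}}
\newcommand{\enc}[1]{\llbracket #1 \rrbracket}
\newcommand{\step}{\longmapsto}
\newcommand{\steps}{\Longmapsto}
\newcommand{\barb}[1]{{\downarrow_{#1}}}
\newcommand{\wbarb}[1]{{\Downarrow_{#1}}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\ctx}{\mathcal{C}}
\newcommand{\cond}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\title{A Short Separation of Mixed Sessions from the Pi-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

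\begin{document}

\maketitle

\begin{abstract}
Mixed sessions (\CMVmix) extend binary session types by choices that combine inputs and outputs.
Peters and Yoshida showed that the $\pi$-calculus has no good encoding into \CMVmix, once via leader election and once via a synchronisation pattern.
We prove the same theorem, for the same notion of good encoding, in a few lines: a step in the $\pi$-calculus can remove a barb, whereas a step in \CMVmix\ cannot.
The proof needs only two of the six criteria of a good encoding.
Two further short arguments show that the separation survives if only permanent observables, such as success, are compared.
All our counterexamples are asynchronous and free of choice.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Since Palamidessi's work \cite{palamidessi03}, the usual way to separate a language from the full $\pi$-calculus has been to exploit \emph{mixed choice}, in which inputs and outputs compete with each other.
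One finds a coordination problem that mixed choice solves, shows that the other language cannot solve it, and shows that a good encoding would carry the solution over.
Here ``good'' refers to a list of criteria, typically those of Gorla \cite{gorla10} together with the preservation of distributability \cite{png13}.

Casal, Mordido, and Vasconcelos \cite{cmv22} brought mixed choice to binary session types.
Following \cite{py22}, we call their calculus \CMVmix.
The main theorem of Peters and Yoshida \cite{py22, py24} is that \emph{there is no good encoding from the $\pi$-calculus into \CMVmix}.
They give two proofs, each based on a network of five mixed choices.
The first introduces electoral systems, hypergraphs, and their automorphisms, proves a confluence lemma, and constructs an execution that restores symmetry forever.
The second uses the synchronisation pattern $\star$, a cycle of five conflicting steps, and analyses how an encoding may spread these conflicts over the emulations of the steps.

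We show that no coordination problem is needed.
In \CMVmix, two endpoints form a channel only by virtue of the restriction that binds them.
A choice on a free endpoint therefore never takes part in a step, and its barb stays forever.
The $\pi$-calculus term $\overline{a} \mid a$, on the other hand, has a barb that it can always still lose.
Operational correspondence forces its translation to behave likewise, which is impossible.

The table lists our contributions.
In each row, no encoding that is sensitive to the given observables satisfies the given criteria.
\begin{center}
\begin{tabular}{llll}
 & Observables & Criteria & Counterexample\\
\hline
Theorem~\ref{thm:main} & barbs & operational correspondence & $\overline{a} \mid a$\\
Theorem~\ref{thm:distribution} & barbs or success & compositionality, distributability & copies of $\overline{a} \mid a.O$\\
Theorem~\ref{thm:names} & success & name invariance & $\overline{b} \mid a.\checkmark$
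\end{tabular}
\end{center}
After the definitions in \S~\ref{sec:preliminaries}, the complete proof of the theorem of Peters and Yoshida is in \S~\ref{sec:barbs}.
One may wonder whether that proof hinges on the decision to observe barbs that can disappear.
The supplementary \S~\ref{sec:permanent} shows that the separation does not.
In particular it proves the variant for success sensitiveness, which is claimed without proof in \cite{py22}.

\section{Technical Preliminaries: Calculi and Encodability Criteria}
\label{sec:preliminaries}

We use the definitions of \cite[\S~2]{py22}.
In both calculi, $\step$ is the reduction relation and $\steps$ its reflexive and transitive closure.
The free names of $P$ are $\fn(P)$, and substitutions $\sigma$ map names to names.
We write $P\barb{\beta}$ if $P$ \emph{emits} the barb $\beta$, and $P\wbarb{\beta}$ if $P$ \emph{reaches} it, that is, if $P \steps P'$ and $P'\barb{\beta}$ for some $P'$.

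\subsection{The Pi-Calculus}

The terms of the $\pi$-calculus \cite{mpw92} with mixed choice are
\[
P ::= \textstyle\sum_{i \in I} \alpha_i.P_i \;\Big|\; (\nu x)P \;\Big|\; P \mid P \;\Big|\; {!P}
\qquad\qquad
\alpha ::= y(x) \;\Big|\; \overline{y}\langle z \rangle \;\Big|\; \tau ,
\]
and $\nil$ is the empty sum.
Reduction is generated by
\[
(\overline{y}\langle z \rangle.P + M) \mid (y(x).Q + N) \step P \mid Q\{z/x\}
\qquad\qquad
\tau.P + M \step P
\]
and is closed under parallel composition, restriction, and the usual structural congruence $\equiv$.
An unguarded input on a free name $y$ gives the barb $y$, and an unguarded output gives the barb $\overline{y}$.
We write $\overline{a}$ for $\overline{a}\langle a \rangle.\nil$, $a.P$ for $a(x).P$ with $x \notin \fn(P)$, and $a$ for $a.\nil$.

\subsection{Mixed Sessions}

A value $v$ is a name, $\mathsf{true}$, $\mathsf{false}$, or unit.
With labels $l$ and qualifiers $q \in \{\mathsf{lin}, \mathsf{un}\}$, the terms of \CMVmix\ are
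\begin{align*}
P &::= q\,y \textstyle\sum_{i \in I} M_i \;\Big|\; P \mid P \;\Big|\; (\nu yz)P \;\Big|\; \cond{v}{P}{P} \;\Big|\; \nil\\
M &::= l!v.P \;\Big|\; l?x.P
\end{align*}
The first form is a \emph{choice on the endpoint $y$}.
We take $I \neq \emptyset$, because the empty choice is $\nil$.
The restriction $(\nu yz)$ binds $y$ and $z$ as the two endpoints of one \emph{channel}, and $l?x.P$ binds $x$.
Structural congruence is the least congruence that includes $\alpha$-conversion, makes $\mid$ associative and commutative with unit $\nil$, and satisfies
\begin{gather*}
(\nu yz)\nil \equiv \nil \qquad
(\nu yz)P \equiv (\nu zy)P \qquad
(\nu wx)(\nu yz)P \equiv (\nu yz)(\nu wx)P\\
P \mid (\nu yz)Q \equiv (\nu yz)(P \mid Q) \quad \text{if } y, z \notin \fn(P).
\end{gather*}
The reduction axioms are
\begin{gather*}
\cond{\mathsf{true}}{P}{Q} \step P \qquad\qquad \cond{\mathsf{false}}{P}{Q} \step Q \tag{If}\\
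(\nu yz)\big( q\,y\,(l!v.P + M) \mid q'\,z\,(l?x.Q + N) \mid R \big) \step (\nu yz)\big( P \mid Q\{v/x\} \mid E \mid R \big) \tag{Com}
\end{gather*}
where $E$ is the parallel composition of those of the two displayed choices whose qualifier is $\mathsf{un}$.
Thus (Com) stands for the four communication rules in \cite{py22}.
The remaining rules are
\[
\text{(Par)}\ \frac{P \step P'}{P \mid Q \step P' \mid Q} \qquad
\text{(Res)}\ \frac{P \step P'}{(\nu yz)P \step (\nu yz)P'} \qquad
\text{(Struct)}\ \frac{P \equiv Q \step Q' \equiv P'}{P \step P'} .
\]
A term emits the barb $y$ if it contains an unguarded choice on the free endpoint $y$.
In other words, $P\barb{y}$ iff $y \in B(P)$, where
\begin{align*}
B\big(q\,y \textstyle\sum_{i \in I} M_i\big) &= \{y\} & B(P \mid Q) &= B(P) \cup B(Q)\\
B\big((\nu yz)P\big) &= B(P) \setminus \{y, z\} & B(\nil) &= B(\cond{v}{P}{Q}) = \emptyset .
\end{align*}
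The language \CMVmix\ consists of the well-typed terms.
We omit the type system, since none of our arguments refers to it.

\subsection{Encodings and Quality Criteria}

An encoding $\enc{\cdot}$ maps source terms to target terms.
It comes with an equivalence $\asymp$ on target terms that is a \emph{barb respecting weak reduction bisimulation}.
This means that, whenever $T \asymp U$,
\begin{itemize}
\item $T\wbarb{y}$ iff $U\wbarb{y}$, and
\item $U \steps U'$ implies $T \steps T' \asymp U'$ for some $T'$.
\end{itemize}
A term is \emph{distributable into} $P_1, \ldots, P_n$ if it is structurally congruent to $P_1 \mid \ldots \mid P_n$ under zero or more restrictions.

\begin{definition}[Good Encoding]
\label{def:good}
An encoding is \emph{good} if it meets the following criteria.
\begin{enumerate}
\item \emph{Compositionality.} Each operator is translated by a context that depends only on the operator and on the free names of its arguments. In particular, $\enc{S_1 \mid S_2} = \ctx^N(\enc{S_1}, \enc{S_2})$ with $N = \fn(S_1) \cup \fn(S_2)$.
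\item \emph{Name invariance.} $\enc{S\sigma} \asymp \enc{S}\sigma'$, with equality if $\sigma$ is injective. Here $\sigma'$ is the substitution that corresponds to $\sigma$ under the encoding's translation of names (its renaming policy).
\item \emph{Operational correspondence.}\\
\emph{Completeness:} if $S \steps S'$, then $\enc{S} \steps U \asymp \enc{S'}$ for some $U$.\\
\emph{Soundness:} if $\enc{S} \steps T$, then $S \steps S'$ and $T \steps T' \asymp \enc{S'}$ for some $S'$ and $T'$.
\item \emph{Divergence reflection.} If $\enc{S}$ has an infinite execution, then so has $S$.
\item \emph{Barb sensitiveness.} $S\wbarb{y}$ iff $\enc{S}\wbarb{y}$.
\item \emph{Preservation of distributability.} If $S$ is distributable into $S_1, \ldots, S_n$, then $\enc{S}$ is distributable into some $T_1, \ldots, T_n$ with $T_i \asymp \enc{S_i}$ for all $i$.
\end{enumerate}
\end{definition}

\section{Separating Mixed Sessions and the Pi-Calculus via Barbs}
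\label{sec:barbs}

Our distinguishing feature is the ability to lose a barb.

\begin{example}[Losing a Barb in the Pi-Calculus]
\label{exa:lose}
The term $S = \overline{a} \mid a$ emits the barb $a$.
Every step of $S$ leads to a term $Z \equiv \nil$, and such a term has neither steps nor barbs.
So whenever $S \steps S'$, there is some $Z$ with $S' \steps Z$ that reaches no barb.
\end{example}

Mixed sessions lack this ability.

\begin{lemma}[Persistence]
\label{lem:persistence}
In \CMVmix, $T \step T'$ implies $B(T) \subseteq B(T')$.
\end{lemma}

\begin{proof}
We use induction on the derivation of the step.
In (If), the left-hand side has no barbs.
In (Com), the two communicating choices are on the bound endpoints $y$ and $z$.
So the barbs of the left-hand side are $B(R) \setminus \{y, z\}$, and the right-hand side has these too.
The rules (Par) and (Res) preserve the inclusion by the definition of $B$.
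So does (Struct), because both sides of each axiom of $\equiv$ have the same barbs.
\end{proof}

\begin{theorem}[Separation via Barbs]
\label{thm:main}
No encoding from the $\pi$-calculus into \CMVmix\ satisfies both operational correspondence and barb sensitiveness.
In particular, no such encoding is good.
\end{theorem}

\begin{proof}
Suppose that $\enc{\cdot}$ satisfies both, and let $S = \overline{a} \mid a$.
\begin{enumerate}
\item By barb sensitiveness, $\enc{S} \steps T$ for some $T$ with $T\barb{a}$.
\item By soundness, $S \steps S'$ and $T \steps T' \asymp \enc{S'}$ for some $S'$ and $T'$.
\item By Example~\ref{exa:lose}, $S' \steps Z$ for some $Z$ that reaches no barb.
\item By completeness, $\enc{S'} \steps U \asymp \enc{Z}$ for some $U$.
\item Since $\asymp$ is a bisimulation, $T' \steps T'' \asymp U$ for some $T''$.
\end{enumerate}
Altogether $T \steps T'' \asymp \enc{Z}$.
Lemma~\ref{lem:persistence} gives $T''\barb{a}$.
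As $\asymp$ respects barbs, $\enc{Z}\wbarb{a}$.
By barb sensitiveness $Z\wbarb{a}$, contrary to the choice of $Z$.
\end{proof}

This completes the proof of the theorem of Peters and Yoshida.
It does not matter how the barbs of the two languages are matched.
The argument applies as soon as one of the source barbs $a$ and $\overline{a}$ is represented by some fixed barb of the target.

\section{Separating Mixed Sessions and the Pi-Calculus via Permanent Observables}
\label{sec:permanent}

We now observe only a signal that our source terms never withdraw.
There are two ways to do so.
The first is to reserve a name $o$ and to compare only the barb $o$.
The second, due to Gorla \cite{gorla10}, is to add to both calculi a constant $\checkmark$ (\emph{success}) that has no steps and no names, and to let $P\barb{\checkmark}$ if $\checkmark$ occurs unguarded in $P$.
We treat both at once.
Let the observable $\omega$ be the barb $o$ or $\checkmark$, and let the source term $O$ be the input $o.\nil$ or $\checkmark$, respectively.

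\begin{definition}[Sensitiveness]
An encoding is \emph{$\omega$-sensitive} if $S\wbarb{\omega}$ iff $\enc{S}\wbarb{\omega}$ for all $S$, and $T\wbarb{\omega}$ iff $U\wbarb{\omega}$ for all $T \asymp U$.
\end{definition}

In this section nothing else is assumed about the equivalence $\asymp$.
Every good encoding is $o$-sensitive, and $\checkmark$-sensitiveness is success sensitiveness with a success respecting equivalence.

\begin{example}[Many Interactions across One Parallel Operator]
\label{exa:many}
Let $a \neq o$ and $n \geq 1$, and put $L_n = \prod_{i=1}^{n} \overline{a}$ and $R_n = \prod_{i=1}^{n} a.O$.
Neither term reaches $\omega$, and their free names do not depend on $n$.
But $L_n \mid R_n$ is distributable into $n$ copies of $\overline{a} \mid a.O$, each of which reaches $\omega$.
\end{example}

In a translation, each of these $n$ parts would need its own piece of the context that joins $\enc{L_n}$ and $\enc{R_n}$, and this context does not grow with $n$.
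To make this precise we use standard forms as in \cite{milner99}.

A \emph{thread} is a choice, a conditional, or $\checkmark$.
Given a target term $T$, rename the endpoints of its unguarded restrictions to distinct fresh names, move these restrictions to the front, and drop the unused ones.
This yields a \emph{standard form} $T \equiv (\nu K)\prod G$, where $K$ is a set of channels and $G$ is the multiset of unguarded threads.
Fresh names are always chosen different from $o$.

\begin{lemma}[Standard Forms]
\label{lem:standard}
\leavevmode
\begin{enumerate}
\item Structurally congruent terms have the same standard form, up to renaming the endpoints in $K$ and applying $\equiv$ inside threads.
\item Up to $\equiv$, the steps of $(\nu K)\prod G$ are exactly the applications of \textup{(If)} to a thread in $G$ and of \textup{(Com)} to two threads in $G$ and a channel in $K$.
\end{enumerate}
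\end{lemma}

\begin{proof}
For (1), consider one application of an axiom of $\equiv$.
Unless it takes place inside a thread, it only renames restricted endpoints, rearranges threads and restrictions, or adds or removes $\nil$ or an unused channel.
For (2), the listed applications are steps by (Par), (Res), and (Struct).
The converse follows by induction on derivations.
The axioms have the stated shape, (Par) and (Res) only add threads and channels, and (Struct) is covered by (1).
\end{proof}

\begin{lemma}[Free Endpoints Do Not Interact]
\label{lem:inert}
In \CMVmix:
\begin{enumerate}
\item If $(P \mid Q)\wbarb{\omega}$, then $P\wbarb{\omega}$ or $Q\wbarb{\omega}$.
\item If $(P\sigma)\wbarb{\omega}$, then $P\wbarb{\omega}$. For $\omega = o$ we assume here that $\sigma$ maps no other name to $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Standard forms of $P$ and $Q$ with disjoint fresh channels combine into a standard form of $P \mid Q$.
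Each of its channels occurs only in threads of $P$ or only in threads of $Q$.
By Lemma~\ref{lem:standard}(2), every step is thus a step of one side.
By induction, every term reachable from $P \mid Q$ is congruent to some $P' \mid Q'$ with $P \steps P'$ and $Q \steps Q'$.
If it emits $\omega$, then $P'$ or $Q'$ does.

(2) Take a standard form $(\nu K)\prod G$ of $P$ whose channels are fresh for $\sigma$.
Then $(\nu K)\prod G\sigma$ is a standard form of $P\sigma$.
The substitution moves no choice onto an endpoint in $K$, and it turns no condition into $\mathsf{true}$ or $\mathsf{false}$.
By Lemma~\ref{lem:standard}(2), it enables no new step.
By induction, every term reachable from $P\sigma$ is congruent to some $P'\sigma$ with $P \steps P'$.
If it emits $\omega$, then $P'$ does.
\end{proof}

\begin{lemma}[Counting]
\label{lem:counting}
Let $\ctx$ be a context of \CMVmix, and let $k$ be the total number of its unguarded restrictions and unguarded threads (which may contain holes).
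Suppose that neither $P$ nor $Q$ reaches $\omega$, and that
$\ctx(P, Q) \equiv (\nu K)(T_1 \mid \ldots \mid T_n)$, where $K$ does not bind $\omega$.
Then at most $k$ of the $T_i$ reach $\omega$.
\end{lemma}

\begin{proof}
In $\ctx(P, Q)$, give the unguarded restrictions of $\ctx$ fresh endpoints and move them to the front:
\[
\ctx(P, Q) \equiv (\nu K_\ctx)\big( \textstyle\prod G_\ctx \mid H \big) \qquad \text{with } |K_\ctx| + |G_\ctx| = k .
\]
Here $H$ is the parallel composition of the contents of the unguarded holes.
Each of these is $P$ or $Q$, with the names captured by $\ctx$ replaced by fresh ones.
By Lemma~\ref{lem:inert}, $H$ does not reach $\omega$.

Take standard forms $(\nu K_H)\prod G_H$ of $H$ and $(\nu K_i)\prod G_i$ of each $T_i$.
By Lemma~\ref{lem:standard}(1) we may assume that the $K_i$ are disjoint subsets of $K_\ctx \cup K_H$ and that the $G_i$ partition $G_\ctx \uplus G_H$.
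The renaming of restricted endpoints needed for this is injective and does not involve $\omega$, so it does not change which $T_i$ reach $\omega$.

Hence all but at most $k$ indices $i$ satisfy $K_i \subseteq K_H$ and $G_i \subseteq G_H$.
Fix such an $i$.
The endpoints in $K_i$ are bound in $T_i$, so they occur in no thread outside $G_i$.
Therefore
\[
H \equiv \big(\nu (K_H \setminus K_i)\big)\big( T_i \mid \textstyle\prod (G_H \setminus G_i) \big) .
\]
If $T_i$ reached $\omega$, then so would $H$, by (Par), (Res), and (Struct).
\end{proof}

\begin{theorem}[Separation via Distribution]
\label{thm:distribution}
No $\omega$-sensitive encoding from the $\pi$-calculus into \CMVmix\ is compositional and preserves distributability.
\end{theorem}

\begin{proof}
Suppose that $\enc{\cdot}$ is such an encoding, and consider Example~\ref{exa:many}.
By compositionality, a single context $\ctx$ satisfies $\enc{L_n \mid R_n} = \ctx(\enc{L_n}, \enc{R_n})$ for all $n \geq 1$.
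Take $k$ as in Lemma~\ref{lem:counting} and $n = k + 1$.
Preservation of distributability gives
\[
\ctx(\enc{L_n}, \enc{R_n}) \equiv (\nu K)(T_1 \mid \ldots \mid T_n) \qquad \text{with } T_i \asymp \enc{\overline{a} \mid a.O} .
\]
By $\omega$-sensitiveness this term reaches $\omega$, so $K$ does not bind $\omega$.
Also by $\omega$-sensitiveness, all $k + 1$ terms $T_i$ reach $\omega$, while neither $\enc{L_n}$ nor $\enc{R_n}$ does.
This contradicts Lemma~\ref{lem:counting}.
\end{proof}

So the separation remains true if success sensitiveness replaces barb sensitiveness in Definition~\ref{def:good}.
It even holds for Gorla's original five criteria, which do not mention distribution.

\begin{theorem}[Separation via Substitution]
\label{thm:names}
No $\checkmark$-sensitive encoding from the $\pi$-calculus into \CMVmix\ is name invariant.
\end{theorem}

\begin{proof}
Let $S = \overline{b} \mid a.\checkmark$ with $a \neq b$, and let $\sigma = \{a/b\}$.
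Then $S\sigma$ reaches success and $S$ does not.
For a $\checkmark$-sensitive encoding, $\enc{S\sigma}$ thus reaches success and $\enc{S}$ does not.
By Lemma~\ref{lem:inert}(2), neither does $\enc{S}\sigma'$, for any substitution $\sigma'$.
Hence $\enc{S\sigma} \not\asymp \enc{S}\sigma'$.
\end{proof}

\section{Related Work and Outlook}
\label{sec:conclusions}

\subsection{Related Work}

The separation theorem is due to Peters and Yoshida.
Their two proofs are in \cite[\S~3 and \S~4]{py22}, and the journal article \cite{py24} uses the same two methods.
These methods go back to Palamidessi \cite{palamidessi03} and to Peters, Nestmann, and Goltz \cite{png13}.
Separation results for multiparty sessions with mixed choice are given in \cite{py24lics}.

When they define electoral systems, Peters and Yoshida remark that the choice announcing the leader stays in place because its endpoint is free.
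Lemma~\ref{lem:persistence} is that remark, stated for all barbs.
What we add is that it already implies the theorem.
Persistence as a limit on expressiveness was studied for fragments of the asynchronous $\pi$-calculus by Palamidessi, Saraswat, Valencia, and Victor \cite{psvv06}.

Within the $\pi$-calculus, Gorla \cite{gorla10} gave a short separation of mixed from separate choice, using a stuck process that can interact with a copy of itself; see also \cite{pn10}.
That argument needs assumptions beyond Definition~\ref{def:good}, on $\asymp$ or on the translation of the parallel operator.
From Gorla we borrow the device of varying source terms while keeping their free names, and hence the translating context, fixed.
Theorem~\ref{thm:names} uses the familiar fact that identifying two names can enable a communication \cite{mpw92}.
Such substitutions were used for separation results on matching by Carbone and Maffeis \cite{cm03} and, in combination with name invariance and success, by Peters, Yonova-Karbe, and Nestmann \cite{pyn14}.

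\subsection{Summary and Outlook}

The absence of a good encoding from the $\pi$-calculus into \CMVmix\ follows from one rule induction and one source term with a single step.
Symmetry, confluence, and conflicts between emulations play no role.

Our counterexamples contain no sum with more than one summand, no continuation after an output, no restriction, and no replication.
All three theorems therefore hold, with the same proofs, if the source is just the asynchronous $\pi$-calculus without choice.
This strengthens the separation, and it also affects its interpretation: the absence of a good encoding does not by itself show that mixed choice is the missing feature.
The view that choice in \CMVmix\ behaves like separate choice draws on other results of \cite{py22}, such as the absence of the pattern $\star$ and the encoding of \CMVmix\ into the calculus \CMV\ without mixed choice.
We neither use nor reprove those results.

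All our arguments rely on the fact that endpoints of \CMVmix\ communicate only under their restriction.
To measure the contribution of choice alone, it would be natural to compare \CMVmix\ with a source calculus that binds endpoints in the same way but lets one choice range over several of them.

\end{document}
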